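\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\half}{\frac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Rectification of homotopy algebras over a prop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the rectification problem for conilpotent homotopy algebras over props with relations of genus zero, in characteristic zero. All such algebras are quasi-isomorphic to strict ones if and only if the prop satisfies a Poincar\'e--Birkhoff--Witt condition for Kontsevich's path filtration. Under this condition, which also applies to many relations of higher genus, rectification is given by a functor. For props of bialgebra type this functor induces a Dwyer--Kan equivalence. Thus conilpotent homotopy Lie bialgebras and Hopf algebras can be rectified, while homotopy Frobenius and double Poisson algebras in general cannot.

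\textit{AMS}: 18M85; 18N40; 16T10; 17B62.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hopf algebras, Lie bialgebras, Frobenius algebras and double Poisson algebras have operations with several outputs, so they are governed by props. Such a structure rarely survives when the underlying complex is replaced by a quasi-isomorphic one. What survives is a homotopy $P$-algebra, that is, an algebra over a cofibrant resolution $\varphi:P_\infty\to P$ of the prop \cite{Fre}. Yalin \cite{Yal2} proved that the simplicial localization of the category of these algebras is independent of the resolution.

His theorem compares resolutions with one another, but not with $P$ itself. The \emph{rectification problem} asks whether every homotopy $P$-algebra is equivalent to a strict one, and whether the two homotopy theories agree. For operads in characteristic zero the answer is yes. The proof uses free algebras, which do not exist over a general prop. We show that for props the answer depends on $P$, and we determine how.

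\medskip\noindent\textit{The main results.}
We work over a field $\K$ of characteristic zero. The generators of $P$ have $m\geq1$ inputs and $n\geq1$ outputs with $m+n\geq3$. They span a finite-dimensional graded space in each biarity $(m,n)$, and $P$ has zero differential.

An algebra $V$ over a dg prop $Q$ is \emph{conilpotent} if each element of each $V^{\otimes m}$ is killed by $Q(m,n)$ for all large $n$. We write $\Nil^Q$ for the category of these algebras. The condition is empty for algebras over an operad, and it is the customary one for coalgebras and bialgebras. Without it rectification already fails for Lie bialgebras (Proposition \ref{nonnil}). Two algebras are \emph{weakly equivalent} if a zigzag of quasi-isomorphisms joins them.

A \emph{$\half$-graph} is a directed tree in which there is a directed path from every input to every output.

\begin{thm}\label{A}
Let $P$ be a prop whose relations are linear combinations of trees. Let $\mathcal D$ be the dioperad with the same presentation. Let $\mathcal D^\circ$ be the dioperad obtained by deleting from the relations all terms which are not $\half$-graphs. The following are equivalent.
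\begin{enumerate}
\item[(i)] Every conilpotent $P_\infty$-algebra is weakly equivalent to a $P$-algebra.
\item[(ii)] There is a functor $R:\Nil^{P_\infty}\to\Nil^P$ such that $\varphi^*R$ is joined to the identity by a zigzag of natural quasi-isomorphisms.
\item[(iii)] $\dim\mathcal D(m,n)=\dim\mathcal D^\circ(m,n)$ for all $m,n$.
\end{enumerate}
\end{thm}

For Lie bialgebras the deletion turns the cocycle relation into $\Delta[x,y]=0$, and no dimension changes. For Frobenius algebras it turns the two compatibility relations into the single relation $\Delta(xy)=0$, and the dimension goes up.

The positive half of the theorem holds beyond genus zero. Call a graph \emph{simple} if it has at most one directed path from each input to each output. The Hopf relation involves only simple graphs. For presentations by simple graphs, condition (iii) becomes the \emph{PBW property} of Definition \ref{pbw}.

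\begin{thm}\label{B}
Let $P$ have a simple presentation with the PBW property.
\begin{enumerate}
\item There is a functor $R$ as in (ii).
\item If $P$ is of bialgebra type, that is, given by a mixed distributive law (Definition \ref{bialg}), then $\varphi^*$ induces a Dwyer--Kan equivalence
\[L^H(\Nil^P)\stackrel{\sim}{\longrightarrow}L^H(\Nil^{P_\infty})\]
of simplicial localizations at the quasi-isomorphisms.
\end{enumerate}
\end{thm}

Part (2) fails for some other PBW props (Proposition \ref{nonunique}). When $P$ is concentrated in degree zero, the functor $R$ also rectifies all homotopy algebras concentrated in degrees at least $2$ (Corollary \ref{simply}).

We prove the necessity of the PBW property only in genus zero. The algebras which witness its failure are infinite-dimensional, so Theorem \ref{A} does not decide the problem for algebras with finite-dimensional homology.

\medskip\noindent\textit{Relation with earlier work.}
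Rectification over operads is due to Hinich \cite{Hin1} for chain complexes; see Berger and Moerdijk \cite{BM} for other settings. Conilpotent coalgebras are rectified by the cobar and bar constructions; see for instance \cite{RW}. For props, Hinich \cite{Hin2} did not expect strict models to exist in general, and used lax monoidal functors instead. Hoffbeck, Leray and Vallette \cite{HLV} develop $\infty$-morphisms over properads, and single out the absence of a rectification functor as the main obstacle. Petersen, Roca i Lucio and Yalin \cite{PRY} identify coalgebras over a \emph{cofibrant} operad with coalgebras in the derived $\infty$-category; they do not remove the resolution. Strict bialgebras for a mixed distributive law carry a model structure \cite{Yal3}, and conilpotent homotopy associative bialgebras are related to $E_2$-algebras in \cite{GY}. We know of no earlier criterion for rectification over props.

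The $\half$-graphs and the path filtration were introduced by Kontsevich. Markl \cite{Mar} and Markl--Voronov \cite{MV} used them to construct resolutions, and Proposition \ref{res} is their perturbation argument. Lemmas \ref{ext} and \ref{span} adapt arguments of Fresse \cite{Fre} and Yalin \cite{Yal1}. The new points are a Reedy-type construction of algebras which are free and cofree at once, and an obstruction based on operations of finite rank.

\medskip\noindent\textit{Organization of the paper.}
Section 2 collects the facts we need about homotopies, graphs and resolutions. Section 3 constructs $R$ in three steps. Section 4 proves the Dwyer--Kan equivalence. Section 5 contains the obstruction and the counterexamples.

\section{Recollections on props, graphs and homotopy}

Complexes are $\mathbb Z$-graded. As in \cite{MV}, a prop has components $Q(m,n)$ only for $m,n\geq1$; for us $m$ counts the inputs. Props form a model category in which weak equivalences and fibrations are the componentwise quasi-isomorphisms and surjections, by the argument of \cite[Theorem 5.5]{Fre}. Resolutions are assumed surjective.

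Let $\Omega_\bullet$ denote the polynomial forms on simplices, and put $\Map(Q,B)=\Hom(Q,B\otimes\Omega_\bullet)$. If $Q$ is cofibrant, this is a Kan complex, and surjections in the variable $B$ induce Kan fibrations. Large categories are handled with universes.

\subsection{Transfer and homotopies}
Let $\E$ be a symmetric monoidal dg category with finite sums and with tensor products by finite-dimensional complexes. A \emph{map} is any element of a hom complex, and a \emph{chain map} is a closed map of degree zero. Let $Q$ be a cofibrant prop.

\begin{lem}\label{ext}
Let $j:Y\to Z=Y\oplus K$ be the inclusion, with $K$ contractible. Let $f_i:Z\to T_i$ be finitely many chain maps such that some map is a section of $(f_i):Z\to\bigoplus T_i$. Suppose that $Y$ and the $T_i$ are $Q$-algebras and the $f_ij$ are morphisms. Then $Z$ has a $Q$-algebra structure for which $j$ and the $f_i$ are morphisms.
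\end{lem}
\begin{proof}
Families of operations on $(Z,Y,T_i)$ commuting with $j$ and the $f_i$ form a prop. It maps to the prop of compatible families $(b,b_i)$ on $(Y,T_i)$. It suffices to show that this map is a surjective quasi-isomorphism.

Let $p:Z\to Y$ be the projection and $\sigma$ a section of $(f_i^{\otimes n})$. Then $(b,b_i)$ is lifted by
\[j^{\otimes n}bp^{\otimes m}+\sigma\circ(b_if_i^{\otimes m})_i\circ(1-(jp)^{\otimes m}).\]
The kernel consists of the maps from the contractible complement of $Y^{\otimes m}$ in $Z^{\otimes m}$ which are killed by all $f_i^{\otimes n}$. It is acyclic.
\end{proof}

Let $\Lambda$ be the cellular cochain complex of the interval.

\begin{lem}\label{span}
If $\psi_0,\psi_1:Q\to\End_X$ are homotopic, then $X\otimes\Lambda$ has a $Q$-algebra structure for which the two evaluations $(X,\psi_0)\leftarrow X\otimes\Lambda\to(X,\psi_1)$ are morphisms.
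\end{lem}
\begin{proof}
The prop of compatible families on this diagram surjects onto $\End_X\times\End_X$. The morphism $(\psi_0,\psi_0)$ lifts to it, by Lemma \ref{ext} applied to the constants $X\to X\otimes\Lambda$. So the homotopic morphism $(\psi_0,\psi_1)$ lifts too.
\end{proof}

Two cofibrant resolutions of $P$ are related by morphisms $\sigma,\tau$ over $P$ which are inverse up to homotopy. Apply Lemma \ref{span} in the dg category obtained from a resolution by adjoining finite sums and tensor products with finite complexes. We get natural quasi-isomorphisms $\tau^*\sigma^*V\leftarrow V\otimes\Lambda\to V$, whose terms are conilpotent if $V$ is. \emph{Hence we may prove each of our statements for whichever resolution is convenient.}

\subsection{Graphs}
Graphs are finite and directed, have no directed cycles, and have labelled input and output legs. They may be disconnected and may contain edges without vertices. Every vertex has an input, an output, and at least three incident edges. A \emph{path} is a directed path from an input leg to an output leg.

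An internal edge is \emph{free} if it goes from a vertex with several outputs to a vertex with several inputs. The \emph{height} of a graph is the pair $(\pi,\chi)$ formed by its number of paths and its Euler characteristic. Heights are ordered lexicographically.

\begin{lem}\label{graphs}
\begin{enumerate}
\item A connected graph is a $\half$-graph if and only if it has no free edge. A $\half$-graph with several inputs and several outputs has a unique \emph{core}. This is either a vertex with several inputs and outputs, or an edge from a one-output vertex to a one-input vertex, together with these two vertices. The graph is obtained by grafting trees of one-output vertices on the inputs of the core, and trees of one-input vertices on its outputs.
\item A simple graph with one input or one output is a $\half$-graph. In a simple graph which is not a $\half$-graph, every vertex is avoided by some path.
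\item Substituting a simple graph $\Gamma$ into a vertex preserves simplicity. It preserves the height if $\Gamma$ is a $\half$-graph, and lowers it otherwise.
\item There are finitely many graphs with given legs and given $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In a tree, a free edge yields an input and an output whose connecting route crosses this edge backwards. Now suppose there is no free edge. A vertex feeding a vertex with several inputs has one output, so it has several inputs itself. The dual statement also holds. Connectedness then forces either a rooted tree or the stated shape.

(2) In a simple graph there is at most one directed path between two edges. This gives the first claim. It also shows that if a vertex $v$ lies on every path, then all vertices before $v$ have one output and all vertices after $v$ have one input. The graph is then connected without free edges.

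(3) Simplicity is clearly preserved. If some input and output of $\Gamma$ are not joined, then $\pi$ drops. Otherwise $\Gamma$ is connected, $\pi$ is unchanged, and $\chi$ drops by the genus of $\Gamma$.

(4) The paths span the space of flows. So with $e$ edges and $v$ vertices we have $\pi\geq e-v\geq v/2$.
\end{proof}

\subsection{Resolutions}
Write $\mathcal F$ for the free prop functor. A presentation $P=\mathcal F(E_0)/(\mathcal R)$ is \emph{simple} if the $\Sigma$-biobject $\mathcal R$ lies in the span of the simple graphs, and $\mathcal R(1,1)=0$. For $\rho\in\mathcal R$ let $\rho^\circ$ be its component on $\half$-graphs. Put $P^\circ=\mathcal F(E_0)/(\rho^\circ:\rho\in\mathcal R)$. If $P$ is filtered by height, Lemma \ref{graphs}(3) gives a surjection $P^\circ\to\gr P$.

\begin{defn}\label{pbw}
The presentation has the \emph{PBW property} if $P^\circ\to\gr P$ is an isomorphism.
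\end{defn}

A \emph{simple extension} of the presentation is a dg prop $Q=(\mathcal F(E),d)$ with the following properties.
\begin{itemize}
\item $E=\bigoplus_{s\geq0}E_s$ is finite-dimensional in each biarity, and $E(1,1)=0$.
\item The differential lowers the \emph{syzygy degree} $s$ by one, and maps $E_1$ isomorphically onto $\mathcal R$.
\item $dE$ lies in the span of the simple graphs.
\end{itemize}
Such a $Q$ is cofibrant. A $P$-algebra is the same as a $Q$-algebra in which $E_{>0}$ acts by zero.

Write $d=d^\circ+d'$, where $d^\circ e$ is the component of $de$ on $\half$-graphs. Then $(\mathcal F(E),d^\circ)$ is the associated graded of $Q$ for the height. Let $Q^{1/2}$ be its subcomplex spanned by the $\half$-graphs. We call $Q$ \emph{regular} if $Q^{1/2}$ is exact in positive syzygy degrees.

Contracting all internal edges which are not free gives the decomposition of Kontsevich and Markl--Voronov \cite[Section 3]{MV}:
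\begin{equation}\label{poly}
(\mathcal F(E),d^\circ)=\bigoplus_\Gamma\Big(\bigotimes_{v\in\Gamma}Q^{1/2}(v)\Big)_{\mathrm{Aut}\,\Gamma}.
\end{equation}
Here $\Gamma$ runs over the graphs whose internal edges are all free. The contraction does not affect the height, or the properties of being simple and of being a tree.

\begin{prop}\label{res}
A simple presentation has the PBW property if and only if it has a regular extension $Q$. In that case $Q\to P$ is a cofibrant resolution. If the relations are combinations of trees, these conditions are equivalent to (iii) of Theorem \ref{A}.
\end{prop}
\begin{proof}
If $Q$ is regular, then by \eqref{poly} the homology of $\gr Q$ is $P^\circ$, in syzygy degree zero. The height filtration is exhaustive and bounded below. So $Q$ is exact in positive syzygy degrees and $\gr P=P^\circ$. For relations given by trees, the tree part of this equality is (iii).

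Conversely, assume the PBW property. By induction on $m+n$, choose $E_{\geq2}$ and $d^\circ$ so that $Q^{1/2}$ is exact in positive syzygy degrees. We define $d$ on $E_s$, for $s\geq2$, by induction on $s$.

Let $e\in E_s$. The cycle $y=d(d^\circ e)$ lies in the span $S$ of the simple graphs which are not $\half$-graphs. Its component $\bar y$ of greatest height is a $d^\circ$-boundary. For $s\geq3$ this follows from \eqref{poly}. For $s=2$ it follows from the PBW property, since $y$ vanishes in $P$. By \eqref{poly} we can write $\bar y=d^\circ y_1$ with $y_1\in S$ of the same height. Then $y-dy_1$ has lower height. Repeating this gives $y=dy'$ with $y'\in S$. Put $de=d^\circ e-y'$, and make the choice equivariant by averaging.

If the relations are combinations of trees, this argument can be run with trees alone. It then only uses the injectivity of $\mathcal D^\circ\to\gr\mathcal D$, which is (iii).
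\end{proof}

\section{Rectification of conilpotent homotopy algebras}

Fix a regular extension $Q$ of a presentation of $P$. The operads $Q_A=Q^{1/2}(-,1)$ and $Q_C=Q^{1/2}(1,-)$ are resolutions of operads $A$ and $C$. Every $P$-algebra is an $A$-algebra and a $C$-coalgebra.

We work in a symmetric monoidal dg category $\E$, not required to have a unit, with dg ideals $\E=J_0\supset J_1\supset\cdots$ such that
\begin{equation}\label{complete}
\Hom_\E=\lim_w\Hom_\E/J_w,\qquad J_w\otimes\E\subset J_{w+1}.
\end{equation}
We need two examples.

\smallskip\noindent\textit{The category $\mathcal U$ of universal formulas.}
An object is a sequence $S=(S(n))_{n\geq1}$ of finite-dimensional complexes of $\Sigma_n$-modules. It stands for the functor $S(V)=\bigoplus_nS(n)\otimes_{\Sigma_n}V^{\otimes n}$, and the tensor product is that of these functors. Let $Q^{>w}\subset Q$ be spanned by the composites $m\to p\to n$ with $p>w$. Put
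\[\Hom_{\mathcal U}(S,S')/J_w=\bigoplus_{m,n\leq w}\Hom_{\Sigma_m}\big(S(m),\,S'(n)\otimes_{\Sigma_n}(Q/Q^{>w})(m,n)\big),\]
and define $\Hom_{\mathcal U}$ as the limit. The object $\mathbf V$ given by $\K$ in arity one is a $Q$-algebra in $\mathcal U$.

If $V$ is conilpotent, every element of $S(V)$ is killed by $J_w$ for large $w$. So $S\mapsto S(V)$ is a symmetric monoidal dg functor, natural in $V\in\Nil^Q$. It sends $Q$-algebras in $\mathcal U$ to conilpotent algebras, because every map to an $n$-fold tensor product lies in $J_{n-1}$.

\smallskip\noindent\textit{The category $\mathcal G$ of filtered functors.}
Fix a category $I$. An object is a functor from $I$ to complexes with an exhaustive filtration $0=F_0\subset F_1\subset\cdots$. Maps are natural and filtered. The ideal $J_w$ consists of the maps which vanish on $F_w$.

\smallskip
In both categories we can form
\[\bar A(G)=\bigoplus_{n\geq2}A(n)\otimes_{\Sigma_n}G^{\otimes n},\qquad\bar C^*(G')=\bigoplus_{n\geq2}\Hom_{\Sigma_n}(C(n),G'^{\otimes n}).\]
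These sums are finite modulo each $J_w$, so they are also products. Thus $A(G)=G\oplus\bar A(G)$ is a free algebra and $C^*(G')=G'\oplus\bar C^*(G')$ is a cofree coalgebra. Call a $P$-algebra \emph{free}, respectively \emph{cofree}, if it is isomorphic to some $A(G)$ as an algebra, respectively to some $C^*(G')$ as a coalgebra, when differentials are ignored.

\begin{thm}\label{main}
Let $\E$ be $\mathcal U$ or $\mathcal G$. Let $Y$ be a $Q$-algebra in $\E$ with morphisms $g_i:Y\to T_i$ to cofree $P$-algebras, where $1\leq i\leq r$ and $r\geq0$. Then there is a free and cofree $P$-algebra $Z$, whose underlying object is $Y\oplus K$ with $K$ contractible, together with morphisms $f_i:Z\to T_i$ which restrict to $g_i$ on $Y$.

If $r=0$, there are moreover morphisms of $Q$-algebras $Y\leftarrow Z\otimes\Lambda\to Z$ which are chain homotopy equivalences.
\end{thm}

We use $r=0$ to construct $R$, and $r=2$ in Section 4.

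\subsection{Step 1. The underlying object}
Let $\Cone(X)=X\oplus X[1]$ and $\Path(X)=X\oplus X[-1]$ be the contractible objects which have $X$ as a subobject and as a quotient, respectively. Write $T_i=C^*(G'_i)$ and $T=\bigoplus T_i$. Define $G,G',L,M$ by
\begin{align*}
G&=Y\oplus\Path(T)\oplus L[1]\oplus\Path(M),& L&=\bar A(G),\\
G'&=\textstyle\bigoplus_iG'_i\oplus Y\oplus T[-1]\oplus\Cone(L)\oplus M[-1],& M&=\ker\big(\bar C^*(G')\to\textstyle\bigoplus_i\bar C^*(G'_i)\big).
\end{align*}
Since $L$ and $M$ are at least quadratic, these equations can be solved by induction on the number of tensor factors $Y,T_i,G'_i$. Put
\[Z=Y\oplus\Path(T)\oplus\Cone(L)\oplus\Path(M).\]
Let $f=(f_i):Z\to T$ be $(g_i)$ on $Y$, the projection on $\Path(T)$, and zero on the other summands. Ignore differentials, and use the splitting $Z=T\oplus\ker f$ for the second equality below. Then
\[Z=G\oplus L,\qquad Z=G'\oplus M\oplus\textstyle\bigoplus_i\bar C^*(G'_i).\]

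A \emph{structure modulo $J_w$} is a morphism $Q\to\End_Z/J_w$ for which the $f_i$ are morphisms in $\E/J_w$. If it vanishes on $E_{>0}$, the inclusion of $G$ and the projection to $G'$ extend to an algebra map $u:A(G)\to Z$ and a coalgebra map $v:Z\to C^*(G')$. We call the structure \emph{good} if it vanishes on $E_{>0}$ and the components $L\to L$ of $u$ and $M\to M$ of $v$ are identities.

For a good structure $u$ is triangular, hence invertible. The components of $v$ with values in $G'$ and in $\bar C^*(G'_i)$ are the projections, because $f_i$ is a coalgebra map. So $v$ is triangular and invertible too.

\subsection{Step 2. Linearization}
Fix $w\geq1$ and a structure $\psi$ modulo $J_w$ which is good modulo $J_{w-1}$. In this step all maps are taken modulo $J_w$. By \eqref{complete},
\begin{quote}
$(*)$ the tensor product of a map with any other map depends only on its class modulo $J_{w-1}$.
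\end{quote}

Let $\bar Q_A$, $\bar Q_C$ and $N$ be the parts of $Q^{1/2}$ in biarities $(\geq2,1)$, $(1,\geq2)$ and $(\geq2,\geq2)$. Let $N_e=\bar Q_A\otimes\bar Q_C$ be the subcomplex of $N$ spanned by the graphs whose core is an edge.

Each of these four complexes $\NN$ is a \emph{module} in the following sense. The operad $Q_A$ acts by grafting on the inputs when there are several of them, and $Q_C$ acts on the outputs when there are several of them. As a graded module, $\NN$ is free on the corollas in the first two cases and on the cores in the last two.

The corresponding components of $\End_Z/J_w$ are modules through $\psi$. By $(*)$ these actions depend only on $\psi$ modulo $J_{w-1}$, so they factor through $A$ and $C$. Let $\HH(\NN)$ be the complex of equivariant module maps $\NN\to\End_Z/J_w$. Its differential is $\nabla=\partial+\delta$, where $\partial$ comes from $\End_Z$ and $\delta$ from $d^\circ$. It is graded by the syzygy degree of the source, which $\partial$ preserves and $\delta$ raises by one. Only finitely many syzygy degrees occur.

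Let $\II(\NN)\subset\HH(\NN)$ be the subcomplex of maps whose values lie in $J_{w-1}$ and are killed by all $f_i^{\otimes n}$.

The restrictions of $\psi$ are elements $\alpha\in\HH(\bar Q_A)$, $\beta\in\HH(\bar Q_C)$ and $x\in\HH(N)$. They satisfy
\begin{equation}\label{eqs}
\nabla\alpha=0,\qquad\nabla\beta=0,\qquad x|_{N_e}=\beta\alpha,\qquad\nabla x=c.
\end{equation}
Here $c\in\HH(N)$ vanishes on $N_e$, and $c(e)=\psi(d'e)$ for $e\in E$.

By Lemma \ref{graphs}(2), each vertex of a graph occurring in $d'e$ is avoided by a path. So the graph can be written as a composite in which this vertex is tensored with an identity. By $(*)$, the element $c$ depends only on $\psi$ modulo $J_{w-1}$, and \emph{it is concentrated in syzygy degree one}.

Conversely, any solution of \eqref{eqs} which differs from $(\alpha,\beta,x)$ by elements of the complexes $\II$ defines a structure modulo $J_w$. The same holds with coefficients in $\Omega_1=\K[t,dt]$.

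Let $\HH_0(\NN)$ be the kernel of $\delta$ in syzygy degree zero.

\begin{lem}\label{exact}
The complex $(\II(\NN),\delta)$ is exact in positive syzygy degrees. Restriction to $G$ and projection to $G'$ give identifications
\begin{gather*}
\HH_0(\bar Q_A)=\Hom(L,Z),\qquad\HH_0(\bar Q_C)=\Hom(Z,\bar C^*(G')),\\
\HH_0(N_e)=\Hom(L,\bar C^*(G')).
\end{gather*}
The elements of these spaces which belong to $\II$ are the maps in $J_{w-1}$ with values in $\ker f$, $M$ and $M$, respectively.
\end{lem}
\begin{proof}
Let $\NN'$ be obtained from $\NN$ by extending scalars along $Q_A\to A$ and $Q_C\to C$. Filter both modules by the syzygy degree of the generators. This shows that $\NN\to\NN'$ is a quasi-isomorphism. Since $Q$ is regular, $\NN'$ is exact in positive syzygy degrees.

By $(*)$, the maps $u^{\otimes m}$ and $v^{\otimes n}$ are isomorphisms modulo $J_w$ for $m,n\geq2$. A module map out of $\NN'$ with values in $\Hom(A(G)^{\otimes m},C^*(G')^{\otimes n})$ is freely determined by its restriction to $G$ and projection to $G'$. Hence
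\[(\HH(\NN),\delta)\cong\prod_{m,n}\Hom_{\Sigma_m\times\Sigma_n}\big(\NN'(m,n),\,\Hom(G^{\otimes m},G'^{\otimes n})/J_w\big),\]
where $G$ is replaced by $Z$ if $m=1$, and $G'$ by $Z$ if $n=1$.

Under this isomorphism, $\II(\NN)$ is obtained by restricting the coefficients to $J_{w-1}$ and to maps with values in $\ker(G'^{\otimes n}\to\bigoplus G_i'^{\otimes n})$, or in $\ker f$ if $n=1$. In characteristic zero $\Hom_{\Sigma_m\times\Sigma_n}$ is exact. This proves the first claim. The identifications follow because the homologies of $\bar Q_A$, $\bar Q_C$ and $N_e$ are $\bar A$, $\bar C$ and $\bar A\otimes\bar C$.
\end{proof}

\subsection{Step 3. Removing the higher operations}

\begin{prop}\label{step}
The structure $\psi$ is joined to a good structure modulo $J_w$ by a sequence of homotopies. These are constant modulo $J_{w-1}$, and the $f_i$ remain morphisms along them.
\end{prop}
\begin{proof}
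We start with two observations.

First, let $a\in\II(\bar Q_A)$, $b\in\II(\bar Q_C)$ and $y\in\II(N)$ have degree one. Suppose that $a=0$ or $b=0$, and that $y|_{N_e}=\beta a+b\alpha$. Then
\[\big(\alpha+\nabla(ta),\ \beta+\nabla(tb),\ x+\nabla(ty)\big)\]
solves \eqref{eqs} over $\Omega_1$. So it is a homotopy of the required kind. A suitable $y$ exists for every $a$ or $b$, since we can extend by zero on the vertex cores. We may therefore change $\alpha$ by any $\nabla a$ while keeping $\beta$, or change $\beta$ by any $\nabla b$ while keeping $\alpha$.

Second, let $\II'\subset\HH(\NN)$ be stable under $\partial$ and $\delta$, and $\delta$-exact in positive syzygy degrees. Let $z\in\HH(\NN)$ have its components of positive syzygy degree in $\II'$, and suppose $\nabla z$ has no components of syzygy degree $\geq2$. Then $z+\nabla y$ has syzygy degree zero for some $y\in\II'$. Indeed, if the top component $z_s$ has $s\geq1$, then $\delta z_s=0$. So $z_s=-\delta y$ with $y\in\II'$, and adding $\nabla y$ lowers $s$.

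The components of $\alpha$, $\beta$ and $x$ of positive syzygy degree lie in $\II$. This is because the $T_i$ are $P$-algebras and $\psi$ is good modulo $J_{w-1}$.

\emph{Products.} By the two observations and Lemma \ref{exact}, we can arrange that $\alpha$ has syzygy degree zero. Then $\alpha\in\Hom(L,Z)$ is the restriction of $u$. The error $\id_L-\pr_L\alpha$ lies in $J_{w-1}$. Shift it to a map $a$ with values in $L[1]\subset\Cone(L)\subset\ker f$. With the right sign, $\pr_L\nabla a$ equals the error. So we can arrange that $\pr_L\alpha=\id_L$.

\emph{Coproducts.} In the same way we arrange that $\beta$ has syzygy degree zero. Since $f$ vanishes on $M$, the map $\beta$ sends $M$ to $M$. Adding $\nabla b$, for a suitable $b\in\Hom(Z,M)$ supported on $M[-1]$, makes $\beta|_M=\id_M$.

\emph{Mixed operations.} Let $\II'\subset\II(N)$ consist of the $y$ with $y|_{N_e}\in\HH_0(N_e)$. The restriction $\II(N)\to\II(N_e)$ is onto. So $\II(N)/\II'$ is $\delta$-acyclic by Lemma \ref{exact}, and $\II'$ is $\delta$-exact in positive syzygy degrees.

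The components of $x$ of positive syzygy degree now vanish on $N_e$. Also $\nabla x=c$ has syzygy degree one. Hence $x+\nabla y$ has syzygy degree zero for some $y\in\II'$. Its restriction $\eta=y|_{N_e}$ lies in $\Hom(L,M)$.

Put $b=\eta\circ\pr_L$. Then $b\alpha=\eta$, so $(0,b,y)$ defines a homotopy. At its end $\alpha$ is unchanged, and $\beta+\nabla b$ and $x+\nabla y$ have syzygy degree zero. The map $b$ vanishes on the subcomplex $\Path(M)$, so $\beta|_M$ is unchanged. The resulting structure is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{ext} gives a $Q$-algebra structure $\psi$ on $Z$ for which the $f_i$ are morphisms. If $r=0$, we apply that lemma to the projection $Z\to Y$, so that this projection is a morphism.

Let $B$ be the prop of compatible families of operations on $(Z,T_i)$. Let $\mathfrak k$ be the kernel of the surjection $B\to\prod\End_{T_i}$. Let $\mathcal K_w$ be the fibre of
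\[\Map(Q,B/(\mathfrak k\cap J_w))\to\Map(Q,B/\mathfrak k)\]
over the given structures on the $T_i$. Its vertices are the structures modulo $J_w$. The $\mathcal K_w$ form a tower of Kan fibrations, and $\mathcal K_0$ is a point.

Suppose we have an edge in $\mathcal K_{w-1}$ from $\psi$ to a good structure. Lift it to an edge in $\mathcal K_w$ starting at $\psi$. By Proposition \ref{step}, its endpoint is joined within its fibre to a good structure. Composing over the given edge, we obtain a lift which ends at a good structure.

In the limit we get a free and cofree $P$-algebra structure $\psi_\infty$ on $Z$ for which the $f_i$ are morphisms. If $r=0$, we also get a homotopy from $\psi$ to $\psi_\infty$ with values in the path object $\lim_w((\End_Z/J_w)\otimes\Omega_1)$. Lemma \ref{span} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Take $P_\infty=Q$, as given by Proposition \ref{res}. Apply Theorem \ref{main} in $\mathcal U$ with $Y=\mathbf V$ and $r=0$, and set $R(V)=Z(V)$.
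\end{proof}

\begin{cor}\label{simply}
Let $P$ be as in Theorem \ref{B}, with generators of degree zero. Then every homotopy $P$-algebra concentrated in degrees $\geq2$ is naturally weakly equivalent to a $P$-algebra concentrated in degrees $\geq2$.
\end{cor}
\begin{proof}
Here $Q$ is non-negatively graded. By induction on $n$, the complex $Z(n)$ lies in degrees $\geq1-n$. So all tensor powers $S'$ of $\mathbf V$, $Z$ and $Z\otimes\Lambda$ have $S'(n)$ in degrees $\geq-n$.

Let $V$ lie in degrees $\geq2$. Let $\phi\in J_w(S,S')$ and $z\in S(V)$ be homogeneous. Each term of $\phi(z)$ factors through some $V^{\otimes p}$ with $p>w$, and we may take $p$ at least the arity of its target. The intermediate element has degree at most $|\phi|+|z|+p$. It vanishes unless this degree is at least $2p$. So $\phi(z)=0$ for $w\geq|\phi|+|z|$. The universal formulas can therefore be evaluated on $V$, and $Z(V)$ lies in degrees $\geq2$.
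\end{proof}

\section{Simplicial localization of conilpotent bialgebras}

\begin{defn}\label{bialg}
A simple presentation is \emph{of bialgebra type} if the following hold.
\begin{enumerate}
\item Each generator is a product (one output) or a coproduct (one input).
\item The relations are those of an operad $A$ of products, those of an operad $C$ of coproducts, and one relation for each generating product $\mu$ and coproduct $\Delta$. This last relation expresses $\Delta\circ\mu$ through graphs in which no edge goes from a product to a coproduct.
\item If $\mathbf A$ and $\mathbf C$ are the props of $A$-algebras and $C$-coalgebras, then composition is a bijection
\begin{equation}\label{tri}
\bigoplus_p\mathbf A(p,n)\otimes_{\Sigma_p}\mathbf C(m,p)\longrightarrow P(m,n).
\end{equation}
\end{enumerate}
\end{defn}

Condition (3) says that the compatibility relations form a mixed distributive law \cite{FM}. We record three consequences.

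First, the source of \eqref{tri} is $P^\circ$, and \eqref{tri} lifts the surjection $P^\circ\to\gr P$. So it is onto at each level of the filtration. Being injective, it is a filtered isomorphism. Thus the presentation has the PBW property.

Second, for a $C$-coalgebra $K$ we have $P(-,n)\otimes_{\mathbf C}K^{\otimes-}=A(K)^{\otimes n}$. So $A(K)$ is the free $P$-algebra on the coalgebra $K$. Pushouts of $P$-algebras are reflexive coequalizers of such algebras, and these coequalizers commute with tensor powers. Hence pushouts exist and are computed on the underlying $A$-algebras.

Third, let $V\in\Nil^P$, and let $F_wV$ consist of the elements killed by $C(p)$ for all $p>w$. Choosing a splitting of this filtration shows that $F_w(V^{\otimes m})$ consists of the tensors killed by $\mathbf C(m,p)$ for all $p>w$. By \eqref{tri}, these are the tensors killed by $P(m,p)$ for all $p>w$. So all operations preserve the filtration. Taking $I=\Nil^P$, we can regard the tautological functor $V$ as a $P$-algebra in $\mathcal G$.

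\begin{lem}\label{cofree}
There is a quasi-isomorphism $V\to T$ to a cofree $P$-algebra in $\mathcal G$.
\end{lem}
\begin{proof}
For a $C$-coalgebra $S$ in $\mathcal G$, let $\mathcal M(S)$ be the complex of equivariant maps $\bar C\to\bigoplus_{n\geq2}S^{\otimes n}$ compatible with grafting on outputs. We take only those maps whose values lie in some $F_w$, and filter $\mathcal M(S)$ accordingly. The coalgebra structure gives $\beta:S\to\mathcal M(S)$. We use three evident facts:
\begin{itemize}
\item $F_w\mathcal M(S)$ depends only on the filtered coalgebra $F_{w-1}S$;
\item $\mathcal M(C^*(G'))=\bar C^*(G')$;
\item a chain map $K\to\mathcal M(S)$ makes $S\oplus K$ a coalgebra.
\end{itemize}

Put $S_0=V$ and $K_0=0$. Inductively, put $K_{j+1}=\Path(\mathcal M(S_j))$, and let $S_{j+1}$ be the pushout of $P$-algebras
\[S_j\longleftarrow A(S_j\oplus K_j)\longrightarrow A(S_j\oplus K_{j+1}),\]
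with the image filtration. The map $K_j\to K_{j+1}$ is induced by $S_{j-1}\to S_j$, and $K_j\to S_j$ comes from the previous stage. As an $A$-algebra, $S_j$ is the coproduct $V\sqcup A(K_j)$.

Let $T=\operatorname{colim}S_j$. Each $F_w\mathcal M$ is a finite limit of tensor products, so it commutes with this colimit. Hence $T=V\sqcup A(K)$ with $K=\Path(\mathcal M(T))$, and $\beta$ restricts on $K$ to the projection. In particular some map $\sigma$ in $\mathcal G$ is a section of $\beta$.

Extend a contraction of $K$ to a derivation $h$ of $T$ which vanishes on $V$. Then $[d,h]$ multiplies the terms of degree $j$ in $K$ by $j$. So $V\to T$ is a quasi-isomorphism.

Let $G'=\ker\beta$, so that $T=G'\oplus\sigma\mathcal M(T)$. The projection to $G'$ induces a coalgebra map $v:T\to C^*(G')$. In these coordinates $v=\id_{G'}\oplus\mathcal M(v)$. By induction on $w$, it is an isomorphism on each $F_w$.
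\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Take $P_\infty=Q$ regular. Evaluating the universal formulas on the filtered algebra $V$ gives, in $\mathcal G$, a cofree $P$-algebra $R\varphi^*V$. It also gives quasi-isomorphisms of $Q$-algebras $V\leftarrow Y\to R\varphi^*V$.

Apply Theorem \ref{main} to $Y$ and its two morphisms to $T$ and to $R\varphi^*V$. We obtain natural quasi-isomorphisms of \emph{strict} conilpotent algebras
\[V\longrightarrow T\longleftarrow Z\longrightarrow R\varphi^*V.\]
Thus both $R\varphi^*$ and $\varphi^*R$ are joined to the identity by natural quasi-isomorphisms. Both functors preserve quasi-isomorphisms. Natural weak equivalences induce homotopies on simplicial localizations \cite[Proposition 3.5]{DK}, so $L^H(\varphi^*)$ is a Dwyer--Kan equivalence.
\end{proof}

The distributive laws in the next statement are classical \cite{FM,EE,Lod}, and their relations involve only simple graphs.

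\begin{cor}
Strict and homotopy conilpotent algebras have Dwyer--Kan equivalent simplicial localizations for Lie bialgebras, for infinitesimal bialgebras, and for associative bialgebras. The same holds for Hopf algebras, described by their augmentation ideals and reduced coproducts, with or without commutativity or cocommutativity.
\end{cor}

\section{The obstruction to rectification}

Suppose now that the relations of $P$ are combinations of trees. By induction on $m+n$, choose a simple extension $Q$ such that $dE$ is spanned by trees and the tree part of $Q$ resolves $\mathcal D$.

The prop $Q$ need not resolve $P$. However, the connected parts of $Q$ and $P$ are properads graded by the genus, and the map between them is a quasi-isomorphism in genus zero. Attach connected cells of positive genus, of any biarities, to make it a quasi-isomorphism in all genera. The prop generated by a properad is a sum of symmetric powers, so we obtain a factorization
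\[Q\longrightarrow P_\infty\longrightarrow P\]
through a cofibrant resolution.

\begin{thm}\label{obs}
If $Q$ is not regular, then some conilpotent $P_\infty$-algebra is not weakly equivalent to any $P$-algebra.
\end{thm}

Together with Proposition \ref{res}, this gives (i)$\Rightarrow$(iii) in Theorem \ref{A}. The implication (iii)$\Rightarrow$(ii) follows from Proposition \ref{res} and Theorem \ref{B}(1), and (ii)$\Rightarrow$(i) is clear. So Theorem \ref{obs} completes the proof of Theorem \ref{A}.

\subsection{Small operations}
Consider a linear map $W_1\otimes\dots\otimes W_m\to U_1\otimes\dots\otimes U_n$. It has \emph{type $(i,j)$} if, whenever homogeneous values are fixed for all inputs except the $i$-th, there is a finite-dimensional $F\subset U_j$ such that all its values lie in $U_1\otimes\dots\otimes F\otimes\dots\otimes U_n$. A map is \emph{small} if it is a finite sum of maps of various types.

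Small maps are stable under composition, on either side, with tensor products of linear maps. In particular they form a subcomplex.

In any algebra, a tree which is not a $\half$-graph acts by a small map. Indeed, it has an input $i$ and an output $j$ which are not joined by a path. Apply first the vertices which precede the output $j$. They do not involve the input $i$, and they produce a finite sum of tensors. So the map has type $(i,j)$.

The next lemma is a diagonal argument in the spirit of Kuratowski \cite{Kur}.

\begin{lem}\label{big}
For all $m,n\geq1$ there is a map of vector spaces $\Theta:W_1\otimes\dots\otimes W_m\to U_1\otimes\dots\otimes U_n$ which is not small.
\end{lem}
\begin{proof}
Let $S_1=\mathbb N$, and let $S_i$ be the set of functions $S_1\times\dots\times S_{i-1}\to\mathbb N$. Put $\rho_1(a_1)=a_1$ and $\rho_m(a_1,\dots,a_m)=a_m(a_1,\dots,a_{m-1})$.

Let $r_1,\dots,r_m$ be $\mathbb N$-valued functions on $\prod S_i$, with $r_i$ independent of $a_i$. We claim that $\rho_m>\sum r_i$ at some point. This is clear for $m=1$. In general, take $a_m=r_m+\rho_{m-1}$, and apply the case $m-1$ to the functions $r_i(-,a_m)$ with $i<m$.

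Let $W_i$ have basis $S_i$, let each $U_j$ have basis $u_0,u_1,\dots$, and put $\Theta(a)=u_{\rho_m(a)}^{\otimes n}$. If $\Theta$ were small, there would be functions $r_i$ as above such that $\Theta(a)$ vanishes after setting $u_l=0$ for all $l\leq\sum r_i(a)$. This contradicts the claim.
\end{proof}

\subsection{Proof of Theorem \ref{obs}}
Choose a cycle $z\in Q^{1/2}(m,n)$ of positive syzygy degree which is not a boundary. Choose a cocycle $\lambda$ on $Q^{1/2}(m,n)$ with $\lambda(z)=1$. We have $m,n\geq2$, since all trees with one input or one output are $\half$-graphs.

\emph{An invariant.} For a $Q$-algebra $V$, the boundary of the operation $z_V$ is $(d'z)_V$, which is small. So $z_V$ defines a class
\[o(V)\in H_*\big(\Hom(V^{\otimes m},V^{\otimes n})/\text{small}\big).\]
This class is zero if $V$ is a $P$-algebra.

Let $f:V\to V'$ be a quasi-isomorphism of $Q$-algebras. Then $f^{\otimes n}z_V=z_{V'}f^{\otimes m}$. Over a field, $f$ is a chain homotopy equivalence. The homotopies for its tensor powers are sums of tensor products of linear maps. So composition with $f^{\otimes n}$ and with $f^{\otimes m}$ induces homotopy equivalences on the quotients by small maps. Thus the vanishing of $o(V)$ is invariant under weak equivalence. It remains to construct a conilpotent $P_\infty$-algebra with $o(V)\neq0$.

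\emph{An algebra.} Take $\Theta$ as in Lemma \ref{big}. Give the $W_i$ and $U_j$ zero differentials, and degrees for which $|\Theta|=|z|$. Put $W=\bigoplus W_i$ and $U=\bigoplus U_j$. As before, write $Q_A=Q^{1/2}(-,1)$ and $Q_C=Q^{1/2}(1,-)$. Let
\[V=V'\oplus V'',\qquad V'=Q_A(W),\qquad V''=\bigoplus_{q\leq n}\Hom_{\Sigma_q}(Q_C(q),U^{\otimes q}).\]
So $V'$ is a free $Q_A$-algebra, and $V''$ is a subcoalgebra of a cofree $Q_C$-coalgebra.

We complete these structures to an action of $Q^{1/2}$. An operation with several inputs acts by zero on every tensor with a factor in $V''$. For $q\geq2$, an element $h\in Q^{1/2}(p,q)$ maps $V'^{\otimes p}$ to $V''^{\otimes q}$. By freeness and cofreeness, a family of such maps compatible with grafting on inputs and outputs is freely determined by its equivariant components $W^{\otimes p}\to U^{\otimes q}$. We take these to be zero unless $(p,q)=(m,n)$. In that biarity we take the equivariant extension of $h\mapsto\lambda(h)\Theta$.

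This action respects all compositions along $\half$-graphs. It respects $d^\circ$ because $\lambda$ is a cocycle. Every graph with a free edge acts by zero, since operations with several outputs take values in tensor powers of $V''$. By Lemma \ref{graphs}(1), every connected graph which is not a $\half$-graph therefore acts by zero. Hence $V$ is a $Q$-algebra. It becomes a $P_\infty$-algebra if the cells of positive genus act by zero.

Give $W$ weight $n$ and $U$ weight $m$. All operations preserve the weight, so $V$ is conilpotent. The inclusions $W_i\to V$ and the projections $V\to U_j$ are chain maps, and they carry $z_V$ to $\Theta$. The differential vanishes on maps $\bigotimes W_i\to\bigotimes U_j$, and $\Theta$ is not small. Therefore $o(V)\neq0$. \qed

\begin{cor}
For each of the following structures there is a conilpotent homotopy algebra which is not weakly equivalent to a strict one: Frobenius algebras without unit and counit, commutative or not; double Poisson algebras; solutions $V^{\otimes2}\to V^{\otimes2}$ of the classical Yang--Baxter equation.
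\end{cor}
\begin{proof}
In each case the relations are quadratic, and one of them involves only two-vertex trees with a free edge. These are the difference of two Frobenius relations, the double Jacobi identity, and the Yang--Baxter equation. The component of greatest height of this relation is nonzero in $\mathcal D^\circ$ and zero in $\gr\mathcal D$. So (iii) fails.
\end{proof}

\subsection{Sharpness of Theorem \ref{B}}
We first show that conilpotence cannot be dropped. The proof uses the strength of a polynomial \cite{AH}.

\begin{prop}\label{nonnil}
There is a homotopy Lie bialgebra of countable dimension which is not weakly equivalent to a dg Lie bialgebra.
\end{prop}
\begin{proof}
We use the Koszul resolution \cite{MV}. The operations with one input amount to a differential on the completed symmetric algebra $\hat S(V[-1])=\prod_nS^n(V[-1])$. Let $V[-1]$ have a basis $w_1,w_2,\dots$ in degree $0$ and one further element $v$ in degree $1$. Put
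\[dv=f=\sum_{n\geq2}f_n,\qquad f_n=w_1^n+\dots+w_{n^2}^n,\]
and let all other operations be zero. All composites of operations vanish, so this is a homotopy Lie bialgebra.

Suppose it is weakly equivalent to a strict $X$. By \cite{HLV}, a zigzag of quasi-isomorphisms yields an $\infty$-quasi-isomorphism. We get a continuous dg algebra map $p:\hat S(X[-1])\to\hat S(V[-1])$ whose linear part is a quasi-isomorphism. Choose a cycle $x\in X[-1]$ which the linear part sends to $v$.

For degree reasons $p(x)=vu$, where $u$ is an invertible series in the $w_j$. Since $X$ is strict, $dx$ is a finite sum of quadratic terms. Applying $p$ and dividing by $u$ gives $f=\sum_{i=1}^Ng_ih_i$, for series $g_i,h_i$ without constant term.

So $f_n$ is a sum of at most $N(n-1)$ products of two forms of positive degree. Set $w_j=0$ for $j>n^2$. Every common zero of these forms in $\bar\K^{n^2}$ is a critical point of $f_n$, and the only critical point is $0$. Hence $n^2\leq2N(n-1)$ for all $n$, which is false.
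\end{proof}

Finally, strict models need not be unique when $P$ is not of bialgebra type.

\begin{prop}\label{nonunique}
There is a prop satisfying the conditions of Theorem \ref{A} with two conilpotent algebras which are weakly equivalent as $P_\infty$-algebras but not as $P$-algebras.
\end{prop}
\begin{proof}
Take generators $\mu,\Delta,\phi,\theta,r,s$ of degree zero, without symmetries, in biarities $(2,1)$, $(1,2)$, $(3,1)$, $(1,3)$, $(2,2)$, $(2,2)$. Impose
\[r(\mu\otimes1)=(\phi\otimes1)(1\otimes1\otimes\Delta),\qquad(\Delta\otimes1)s=(1\otimes1\otimes\mu)(\theta\otimes1).\]
A $\half$-graph has at most one vertex with several inputs and outputs. So the extension with $E_{\geq2}=0$ is regular.

Let $V$ have a basis $e,e'$ in degrees $2$ and $6$. Put $\phi(e,e,e)=e'$ and $\theta(e')=e^{\otimes3}$, and let all other operations be zero. For a $P$-algebra $X$ with homology algebra isomorphic to $V$, consider two properties:
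\begin{enumerate}
\item[(a)] some cycle $x$ with nonzero class in $H_2X$ satisfies $\mu(x,x)=0$;
\item[(b)] some cocycle $\xi$ with nonzero class in $H^2X$ satisfies $(\xi\otimes\xi)\Delta=0$.
\end{enumerate}
Given $x$ as in (a), let $\zeta$ be a cocycle detecting $e'$. The first relation shows that $\xi=\zeta\phi(x,x,-)$ satisfies (b). Given $\xi$ as in (b), let $y$ be a cycle representing $e'$. The second relation shows that $x=(\xi\otimes\xi\otimes1)\theta(y)$ satisfies (a).

Property (a) passes forward along quasi-isomorphisms of $P$-algebras, and (b) passes backward. So every algebra joined to $V$ by a zigzag of $P$-algebras satisfies (a). But $R\varphi^*V$ is free over the free operad on $\mu$ and $\phi$, so its product $\mu$ is injective. It does not satisfy (a).
\end{proof}

\end{document}
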